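\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hk}{\mathbb{H}^k}
\newcommand{\cHn}{\overline{\mathbb{H}}{}^n}
\newcommand{\cHk}{\overline{\mathbb{H}}{}^k}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Jac}{\mathrm{Jac}\,}
\newcommand{\isom}{\mathrm{Isom}(\Hn)}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Volume rigidity from the Jacobian at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Francaviglia--Klaff volume rigidity theorem for representations of the fundamental group of a finite-volume hyperbolic $k$-manifold into $\isom$, $3\le k\le n$. We average an equivariant map by taking centers of mass in the Klein model. The averaged maps have Jacobian at most $1+\e$, and if their Jacobians tend to $1$ at a single point, then the representation is fuchsian. The proof uses no boundary map, no limit of the averaged maps, and no earlier rigidity theorem.
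\end{abstract}

\section{Introduction}\label{intro}

Our purpose is to prove, by elementary means, the following theorem of S.~Francaviglia and B.~Klaff~\cite{FK}.

\begin{theorem}\label{mainthm}
Let $3\le k\le n$, and let $M$ be a connected, complete hyperbolic $k$-manifold of finite volume. Every representation $\rho:\pi_1(M)\to\isom$ satisfies $\vol(\rho)\le\vol(M)$. Equality holds if and only if $\rho$ is $k$-fuchsian, meaning that $\pi_1(M)$ preserves a $k$-dimensional subspace of $\Hn$ and acts on it discretely and faithfully.
\end{theorem}

When $M$ has cusps, $\vol(\rho)$ is an infimum over ``properly ending'' maps. At parabolic cusps this must be understood to include actual properness, since with the literal wording of~\cite{FK} the ``if'' statement fails. The inequality and the ``only if'' statement are proved here under both readings. (See Remark~\ref{reading}.)

For $k=n=3$ the theorem goes back to Gromov, Thurston and Goldman; see Dunfield~\cite{Dun} for closed manifolds and~\cite{Fra04,Kla} for cusped ones. Besson, Courtois and Gallot~\cite{BCG07} treat closed manifolds when $k=n$. Bucher, Burger and Iozzi~\cite{BBI} prove the case $k=n$, for a volume defined by bounded cohomology, using a measurable boundary map and the Haagerup--Munkholm theorem; see also~\cite{KK}. The proof in~\cite{FK} rests on the natural map of~\cite{Fra09}, which is built by disintegrating limits of Patterson--Sullivan type measures. It then needs minimal submanifolds for the equality case, a second family of maps converging to the natural map for the cusps, and Mostow rigidity for the converse.

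We too use the barycenter method of Douady--Earle~\cite{DE} and Besson--Courtois--Gallot~\cite{BCG95,BCG99}, and our Jacobian bound is the one found by the latter authors. Barycenters of measures inside the space were used by Sambusetti~\cite{Sam}. The potential $\log\cosh d$ appears in work of Mossa~\cite{Mos} on complex hyperbolic manifolds, together with the weights $(\cosh d)^{-s}$; see also~\cite{Song,JK}. That averaged maps can inherit properness from the initial map is noted in~\cite{Fra09}.

What appears to be new is the treatment of equality. The usual course is to produce a map with Jacobian identically $1$, either from boundary data or by Lipschitz estimates and a passage to the limit~\cite[Section~7]{BCG95}, and then to show that it is a totally geodesic embedding. We skip both steps. Near-equality at \emph{one point} says that the map being averaged is, up to an isometry, $L^2$-close to the inclusion $\Hk\subset\Hn$, and equivariance then identifies $\rho$. Since we only take barycenters of measures inside $\Hn$, atoms and elementary representations need no discussion, and one convexity estimate handles the cusps. The Jacobian bound is proved in full. Beyond calculus and mod~$2$ homology we assume only basic hyperbolic geometry, including the structure of cusps~\cite{Rat}.

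Section~\ref{defs} fixes notation. Section~\ref{compact} proves the theorem for closed manifolds, and Section~\ref{finitevolume} supplies what is needed for cusps.

\section{Definitions and notation}\label{defs}

Write $M=\Gamma\backslash\Hk$ and let $\rho:\Gamma\to\isom$ be a representation. We do not assume that $M$ is orientable. A {\it pseudo-developing map} is a piecewise smooth $\rho$-equivariant map $D:\Hk\to\Hn$. Its Jacobian $\Jac D$, the product of the $k$ singular values of $dD$, descends to a function on $M$.

\begin{defn}[Volume]
We set $\vol(D)=\int_M\Jac D$. If $M$ is closed, $\vol(\rho)$ is the infimum of $\vol(D)$ over all pseudo-developing maps. Otherwise it is the infimum over those which properly end (Definition~\ref{proper}).
\end{defn}

We use the hyperboloid model, with Lorentz product $\ip{\cdot}{\cdot}$, and regard $\Hk$ as a subspace of $\Hn$. For $x,z\in\Hn$ put
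\[
[x,z]=-\ip xz=\cosh d(x,z),\qquad v_x(z)=\frac{z}{[x,z]}-x\in T_x\Hn .
\]
The vector $v_x(z)$ points towards $z$ and has length $\tanh d(x,z)$. The map $v_x$ is the Klein model centered at $x$: it identifies $\cHn$ with the closed unit ball of $T_x\Hn$ and takes geodesics to chords. Along the geodesic $c(t)=x\cosh t+u\sinh t$, where $u\in T_x\Hn$ is a unit vector, we have
\begin{equation}\label{ratio}
[c(t),z]=[x,z]\,\bigl(\cosh t-\ip{v_x(z)}{u}\sinh t\bigr).
\end{equation}
Hence, at the point $x$,
\begin{equation}\label{derivs}
\mathrm{grad}\log[\cdot,z]=-v_x(z),\qquad
\mathrm{Hess}\log[\cdot,z](u,u)=1-\ip{v_x(z)}{u}^2>0 .
\end{equation}

For $s>k-1$ and $x\in\Hk$, let $\mu_x^s$ be the probability measure $c_s[x,z]^{-s}\,dz$ on $\Hk$, where $dz$ is hyperbolic volume. The constant $c_s$ does not depend on $x$. We need three properties of these measures.
\begin{enumerate}
\item[(M1)] For $\gamma\in\Gamma$ we have $\gamma_*\mu^s_x=\mu^s_{\gamma x}\le e^{s\,d(x,\gamma x)}\mu^s_x$. The inequality follows from~\eqref{ratio}.
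\item[(M2)] For a unit vector $u\in T_x\Hk$ we have $\int\ip{v_x(z)}{u}^2\,d\mu^s_x(z)\le 1/k$. Indeed, $\mu_x^s$ is invariant under rotations about $x$, and $|v_x|<1$.
\item[(M3)] As $s\to k-1$, the measures $\mu_x^s$ converge weakly on $\cHk$ to the rotation-invariant probability measure on $\partial\Hk$. Indeed, $c_s\to0$, so the mass of each compact subset of $\Hk$ tends to $0$.
\end{enumerate}

Finally, recall the {\it convergence property}: an unbounded sequence in $\isom$ has a subsequence which converges to a constant map, locally uniformly on the complement of one point in $\cHn$. (Write each isometry as a translation along a fixed axis, composed on both sides with isometries fixing a base point.)

\section{The compact case}\label{compact}

We state two lemmas, deduce the theorem for closed $M$, and then prove them. All lemmas in this section hold for every $M$ of finite volume.

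Fix a $\rho$-equivariant Borel map $f:\Hk\to\Hn$. For instance, take $f$ constant on a Borel set meeting each $\Gamma$-orbit exactly once, and extend it equivariantly.

\begin{lemma}\label{average}
For each $s>k-1$ and $x\in\Hk$ there is a unique point $y=F_s(x)$ of $\Hn$ such that
\begin{equation}\label{center}
\int v_y(f(z))\,d\mu_x^s(z)=0 .
\end{equation}
The maps $F_s$ have the following properties.
\begin{enumerate}
\item\label{av1} $F_s$ is smooth and $\rho$-equivariant.
\item\label{av2} $\Jac F_s\le\bigl(\frac{s}{k-1}\bigr)^k$ everywhere.
\item\label{av3} If $s_j\to k-1$ and $\Jac F_{s_j}(o)\to1$ for some point $o\in\Hk$, then there are $g_j\in\isom$ such that
\begin{equation}\label{close}
\int\bigl|v_o(g_jf(z))-v_o(z)\bigr|^2\,d\mu_o^{s_j}(z)\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{rigid}
If~\eqref{close} holds for some $o$, some $s_j\to k-1$ and some $g_j$, then there is $g\in\isom$ such that $g\rho(\gamma)g^{-1}$ agrees with $\gamma$ on $\Hk$ for every $\gamma\in\Gamma$. In particular, $\rho$ is $k$-fuchsian.
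\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainthm} for closed $M$]
By Lemma~\ref{average},
\[
\vol(\rho)\le\int_M\Jac F_s\le\Bigl(\frac{s}{k-1}\Bigr)^k\vol(M),
\]
and letting $s\to k-1$ gives the inequality.

Suppose that $\vol(\rho)=\vol(M)$. Then the non-negative functions $(\frac{s}{k-1})^k-\Jac F_s$ tend to $0$ in $L^1(M)$, hence almost everywhere along some sequence $s_j\to k-1$. Thus $\Jac F_{s_j}(o)\to1$ at some point $o$, and the two lemmas show that $\rho$ is $k$-fuchsian.

Conversely, let $\rho$ be $k$-fuchsian, with invariant subspace $H$, and put $N=\rho(\Gamma)\backslash H$. The nearest-point projection $\Hn\to H$ is equivariant and $1$-Lipschitz. Composing a pseudo-developing map $D$ with it, we obtain a map
\begin{equation}\label{induced}
\bar D:M\to N\qquad\text{with}\qquad\int_M\Jac\bar D\le\vol(D).
\end{equation}
This map induces an isomorphism of fundamental groups, so it is a homotopy equivalence. It is onto, because $H_k(M;\mathbb Z/2)\neq0$, while $H_k(N\setminus\{q\};\mathbb Z/2)=0$ for every $q\in N$. The area formula now gives $\vol(N)\le\vol(D)$, and so
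\[
\vol(N)\le\vol(\rho)\le\vol(M).
\]
The same reasoning, applied to $N$ and $\rho^{-1}:\pi_1(N)\to\Gamma$, gives $\vol(M)\le\vol(N)$. Hence $\vol(\rho)=\vol(M)$.
\end{proof}

The proof of Lemma~\ref{average} needs the following inequality from~\cite[Appendix~B]{BCG95} (see also~\cite[Section~3]{FS}). The argument below avoids any analysis at the boundary of the simplex.

\begin{lemma}\label{simplex}
Let $k\ge3$. For $h\in[0,1)^k$ with $\sum h_i=1$, put
\[
\Phi(h)=\prod_{i=1}^k\frac{(k-1)\sqrt{h_i/k}}{1-h_i}.
\]
Then $\Phi\le1$, and $\max_ih_i\to1/k$ along any sequence on which $\Phi\to1$.
\end{lemma}

\begin{proof}
For $1/k\le\beta<1$, let $\Phi^*(\beta)$ be the maximum of $\Phi$ on the compact set $\{\max_i h_i=\beta\}$. Since $\Phi^*(1/k)=1$, it suffices to show that $\Phi^*$ is strictly decreasing.

Let $\beta<\beta'<1$, and let $h$ maximize $\Phi$ on $\{\beta\le\max_ih_i\le\beta'\}$. Let $a$ and $b$ be the smallest and largest coordinates of $h$; note that $a>0$. Suppose that $b>\beta$. Then $a<b$, and replacing $(a,b)$ by $(a+t,b-t)$ keeps $h$ in the set for small $t>0$. The derivative of $\log\Phi$ at $t=0$ is
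\[
\frac1{2a}+\frac1{1-a}-\frac1{2b}-\frac1{1-b}
=\frac{(b-a)(1-a-b-ab)}{2ab(1-a)(1-b)} .
\]
There is a third coordinate, so $1-a-b\ge a>ab$. The derivative is therefore positive, contradicting maximality. Thus every maximizer has $b=\beta$, and $\Phi^*(\beta')<\Phi^*(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{average}]
Fix $p\in\Hk$ and consider
\[
\B(x,y)=\int\log\frac{[y,f(z)]}{[p,f(z)]}\,d\mu_x^s(z).
\]
By~\eqref{ratio}, the integrand is at most $d(p,y)$ in absolute value. The ratio $[y,w]/[p,w]=-\ip{y}{p+v_p(w)}$ extends to a smooth positive function of $(y,w)\in\Hn\times\cHn$, and likewise for the density of $\mu^s_x$ with respect to $\mu^s_p$. So $\B$ is smooth and may be differentiated under the integral sign. By~\eqref{derivs}, the function $\B(x,\cdot)$ has positive definite Hessian, and its critical points are the solutions of~\eqref{center}.

Choose a set of $\mu_x^s$-measure at least $2/3$ on which $f$ is bounded. There the integrand is at least $d(p,y)-C$ for some constant $C\ge0$, so $\B(x,y)\ge\frac13d(p,y)-C$. Hence $\B(x,\cdot)$ has exactly one critical point $F_s(x)$. The map $F_s$ is smooth by the implicit function theorem, and equivariant because equation~\eqref{center} is. This proves~(\ref{av1}).

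Fix $x$ and put $y=F_s(x)$. Choose an orthonormal basis $e_1,\dots,e_k$ of $T_x\Hk$ and orthonormal vectors $e'_1,\dots,e'_k\in T_y\Hn$ with $dF_s(e_i)=\lambda_ie_i'$ and $\lambda_i\ge0$. Set
\[
\xi_i(z)=\ip{v_y(f(z))}{e_i'},\qquad\eta_i(z)=\ip{v_x(z)}{e_i}.
\]
Differentiate~\eqref{center} in the direction $e_i$, using~\eqref{derivs} for both the integrand and the density, and take the component along $e_i'$. The result is
\[
\lambda_i\Bigl(1-\int\xi_i^2\,d\mu_x^s\Bigr)=s\int\xi_i\eta_i\,d\mu_x^s .
\]
Since $\sum\xi_i^2<1$, we can choose numbers $h_i>\int\xi_i^2\,d\mu^s_x$ with $\sum h_i=1$. By Cauchy--Schwarz and (M2),
\begin{equation}\label{key}
\lambda_i(1-h_i)\le s\int\xi_i\eta_i\,d\mu_x^s\le s\sqrt{h_i/k}.
\end{equation}
Thus $\Jac F_s(x)=\prod\lambda_i\le(\frac s{k-1})^k\,\Phi(h)$, and Lemma~\ref{simplex} gives~(\ref{av2}).

For~(\ref{av3}), take $x=o$ and $s=s_j$. Then $\Phi(h)\to1$, so $\max_ih_i\to1/k$. Summing the first inequality of~\eqref{key} and using the arithmetic--geometric mean inequality, we get
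\[
\sum_i\int\xi_i\eta_i\,d\mu_o^{s_j}\ \ge\ \frac{1-\max_ih_i}{s_j}\;k\,\bigl(\Jac F_{s_j}(o)\bigr)^{1/k}\longrightarrow1 .
\]
Let $g_j$ be an isometry of $\Hn$ taking $y$ to $o$ and each $e_i'$ to $e_i$. The vectors $v_o(g_jf(z))$ and $v_o(z)$ have length less than $1$ and inner product $\sum\xi_i\eta_i$. So the integrand in~\eqref{close} is at most $2-2\sum\xi_i\eta_i$, and~\eqref{close} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Identify $\cHn$ with the closed Euclidean unit ball by means of $v_o$. Put $f_j=g_jf$ and $\rho_j=g_j\rho g_j^{-1}$, and fix $\gamma\in\Gamma$. By (M1), the limit~\eqref{close} still holds when $z$ is replaced by $\gamma z$ in the integrand. Since $f_j(\gamma z)=\rho_j(\gamma)f_j(z)$, we obtain
\[
\int\Bigl(|f_j(z)-z|^2+|\rho_j(\gamma)f_j(z)-\gamma z|^2\Bigr)\,d\mu_o^{s_j}(z)\longrightarrow0 .
\]
Let $\theta\in\partial\Hk$. By (M3), the mass of each neighborhood of $\theta$ stays bounded away from $0$. So there are points $z_j\to\theta$ at which the integrand tends to $0$. The points $w_j=f_j(z_j)$ then satisfy
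\begin{equation}\label{track}
w_j\to\theta\qquad\text{and}\qquad\rho_j(\gamma)w_j\to\gamma\theta .
\end{equation}

If the sequence $\rho_j(\gamma)$ were unbounded, the convergence property and~\eqref{track} would make $\gamma$ constant on $\partial\Hk$ minus a point. So it is bounded for each $\gamma$, and after passing to a diagonal subsequence, $\rho_j$ converges to a representation $\rho_\infty$. Convergence in $\isom$ is uniform on $\cHn$, so~\eqref{track} gives $\rho_\infty(\gamma)=\gamma$ on $\partial\Hk$, and hence on $\Hk$.

It remains to see that the sequence $g_j$ is bounded, since any limit point $g$ satisfies $g\rho g^{-1}=\rho_\infty$. If it is not, we may assume that $g_jo\to\zeta\in\partial\Hn$. The distance
\[
d(g_jo,\rho_j(\gamma)g_jo)=d(o,\rho(\gamma)o)
\]
does not depend on $j$, so $\rho_\infty(\gamma)$ fixes $\zeta$ for every $\gamma$. Then $\Gamma$ fixes the orthogonal projection of $\zeta$ to $\cHk$. This is impossible for a lattice.
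\end{proof}

\section{The finite-volume case}\label{finitevolume}

Now let $M$ be non-compact. It is the union of a compact manifold $M_0$ and finitely many disjoint closed cusps $C_i=P_i\backslash B_i$, attached along closed flat manifolds $T_i=\partial C_i$. Here $B_i$ is a horoball and $P_i$ is its stabilizer in $\Gamma$. The $P_i$ are virtually $\mathbb Z^{k-1}$, pairwise non-conjugate, and maximal among the virtually abelian subgroups of $\Gamma$. Let $B_i(t)\subset B_i$ be the horoball of points at distance at least $t$ from $\partial B_i$.

Call a finitely generated, virtually abelian group $G<\isom$ {\it parabolic} if it preserves neither a point nor a geodesic of $\Hn$. We recall a standard fact.

\begin{lemma}\label{parabolic}
A parabolic group $G$ fixes a unique point of $\partial\Hn$ and preserves each horoball centered there.
\end{lemma}

\begin{proof}
Let $A$ be a normal abelian subgroup of finite index. If $G$ had a loxodromic element, so would $A$. Its axis would be the only $A$-invariant geodesic, and hence $G$-invariant. If all elements of $A$ were elliptic, its commuting generators would have a common fixed point, and $G$ would fix the circumcenter of a finite orbit. So $A$ has a parabolic element. Its fixed point is the only fixed point of $A$, so $G$ fixes it. Having no loxodromic elements, $G$ preserves the horoballs centered there.
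\end{proof}

\begin{defn}[Properly ending maps]\label{proper}
A pseudo-developing map $D$ {\it properly ends} if the following hold for each $i$.
\begin{enumerate}
\item[(a)] Along any geodesic ray tending to the center of $B_i$, each limit point of $D$ in $\cHn$ is fixed by $\rho(P_i)$ or lies on one of finitely many $\rho(P_i)$-invariant geodesics (endpoints included).
\item[(b)] If $\rho(P_i)$ is parabolic, each horoball centered at its fixed point contains $D(B_i(t))$ for large $t$.
\end{enumerate}
\end{defn}

\begin{remark}\label{reading}
The definition in~\cite{FK} is meant to express properness, but it lists only~(a), and this is not enough. Suppose that $n=k$, that $\rho$ is the inclusion, and that $P_1$ acts by translations on $B_1=\{(u,t):t\ge1\}$ in the upper half-space. Fix a horizontal vector $e\neq0$. Put $D(u,t)=(u+(t-1)e,1)$ on $B_1$, extend equivariantly, and let $D$ be the identity elsewhere. Then $D$ satisfies~(a), but $\vol(D)=\vol(M)-\vol(C_1)$.

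Imposing~(b) can only increase $\vol(\rho)$. So the inequality and the ``only if'' statement, as proved here, imply the same statements for the volume defined by~(a) alone.
\end{remark}

Compactness was used twice in Section~\ref{compact}: to know that $F_s$ competes in the infimum defining $\vol(\rho)$, and to show that $\bar D$ is onto. The next two lemmas take its place.

\begin{lemma}\label{ends}
The map $f$ can be chosen so that every $F_s$ properly ends.
\end{lemma}

\begin{lemma}\label{onto}
If $\rho$ is $k$-fuchsian and $D$ properly ends, then the map $\bar D:M\to N$ of~\eqref{induced} is onto.
\end{lemma}

Given these, the proof of Theorem~\ref{mainthm} in Section~\ref{compact} applies unchanged. (In the converse, the inequality $\vol(N)\le\vol(M)$ shows that $N$ has finite volume, so the roles of $M$ and $N$ may again be exchanged.)

\begin{proof}[Proof of Lemma~\ref{ends}]
For each $i$ we define $\rho(P_i)$-invariant closed convex sets $K_i(0)\supset K_i(1)\supset\cdots$ in $\Hn$. If $\rho(P_i)$ preserves a point or a geodesic, let every $K_i(m)$ be that point or geodesic. Otherwise, use Lemma~\ref{parabolic} to take concentric invariant horoballs, with $K_i(m)$ at depth $m$ in $K_i(0)$.

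Choose a Borel set $\Omega\subset\Hk$ meeting each $\Gamma$-orbit exactly once, such that the orbits which meet $B_i$ are represented in $B_i$. On $\Omega\cap(B_i(m)\setminus B_i(m+1))$ let $f$ be constant, with value in $K_i(m)$. Let $f$ be constant on the rest of $\Omega$, and extend it equivariantly. Then $f(B_i(m))\subset K_i(m)$ for all $i$ and $m$.

Fix $s$, and let $\e_m$ be the $\mu_x^s$-measure of the complement of the ball of radius $m$ about $x$. It does not depend on $x$, and $\e_m\to0$. If $x\in B_i(2m)$, that ball lies in $B_i(m)$, so $f$ maps it into $K_i(m)$. Put $y=F_s(x)$, and suppose that $\delta=d(y,K_i(m))$ is positive. The convex set $v_y(K_i(m))$ is at Euclidean distance $\tanh\delta$ from the origin, so it lies in a half-space $\{\ip{\cdot}{u}\ge\tanh\delta\}$ with $|u|=1$. By~\eqref{center},
\[
0=\int\ip{v_y(f(z))}{u}\,d\mu_x^s(z)\ge(1-\e_m)\tanh\delta-\e_m .
\]
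Therefore $\sup_{x\in B_i(2m)}d(F_s(x),K_i(m))\to0$ as $m\to\infty$. This gives both~(a) and~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{onto}]
A discrete group preserving a point or a geodesic is virtually cyclic. The group $\rho(P_i)$ is discrete and contains $\mathbb Z^2$, so it is parabolic. Its fixed point $\zeta_i$ lies in $\partial H$, since otherwise it would also fix the projection of $\zeta_i$ to $H$. The stabilizer of $\zeta_i$ in the discrete group $\rho(\Gamma)$ is virtually abelian, so it equals $\rho(P_i)$ by maximality. As the $P_i$ are not conjugate, the $\zeta_i$ lie in distinct orbits. Since the stabilizers have rank $k-1$, small horoballs of $H$ centered at the $\zeta_i$ project to disjoint closed cusps $C_i'\cong T_i'\times[0,\infty)$ of $N$, with $T_i'$ a closed flat manifold.

Suppose that $\bar D$ misses a point $q$, and shrink the $C_i'$ so that they miss $q$ too. The projection $\Hn\to H$ maps each horoball centered at $\zeta_i$ into itself. So by~(b) we may shrink the $C_i$, enlarging $M_0$, until $\bar D(C_i)\subset C_i'$. The map $\bar D:T_i\to C_i'$ is an isomorphism on fundamental groups, hence a homotopy equivalence, and so $\bar D_*[T_i]=[T_i']$ in $H_{k-1}(C_i';\mathbb Z/2)$. Consequently
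\[
\sum_i[T_i']=\bar D_*[\partial M_0]=0\qquad\text{in }H_{k-1}(N\setminus\{q\};\mathbb Z/2).
\]
Now join $q$ to $T_1'$ by an arc outside the cusps $C_i'$, and continue straight out along $C_1'$. With $q$ removed, this is a properly embedded line in $N\setminus\{q\}$ which crosses $\bigcup T_i'$ exactly once. So the class $\sum[T_i']$ is not zero. This contradiction proves the lemma, and with it Theorem~\ref{mainthm}.
\end{proof}

\end{document}
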